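\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Existence and non-existence of inertial manifolds for stochastic parabolic equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

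\begin{document}
\maketitle

\begin{abstract}
We determine when a system of $m$ parabolic equations on the $d$-dimensional torus, with a general bounded nonlinear multiplicative noise, has a pathwise inertial manifold. The noise is a fractional Brownian motion with $H\in(1/4,1)$, so white noise is included. We first construct a stationary change of coordinates that turns every such system into a random partial differential equation. For dissipative scalar equations this gives a random attractor without any smallness condition. For $m=d=1$ and every noise intensity we obtain Lipschitz inertial manifolds of all sufficiently large odd dimensions, with exponential tracking. We then show that this is the only such case. For every other pair $(m,d)$, an arbitrarily weak noise satisfying a bracket condition excludes all non-anticipating invariant continuous graphs over the low Fourier modes, however large the spectral gaps are. Finally, we give a gradient system on the circle for which a single, arbitrarily weak noise produces an attractor that lies in no finite-dimensional $C^1$ manifold.
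\end{abstract}

\noindent{\bf Key words.} Random dynamical systems; inertial manifolds; random attractors; fractional Brownian motion; cohomology; zero number.

\noindent{\bf AMS subject classifications.} 37L55, 37L25, 60H15, 60G22, 35B42.

\section{Introduction}
This article deals with the finite-dimensional reduction of the equation
\begin{equation}\label{spde}
du=\big(\Delta u+f(x,u,\nabla u)\big)\,dt+\sum_k g_k(x,u)\circ d\omega_k,\qquad x\in\T^d,\quad u(t,x)\in\R^m,
\end{equation}
where $\omega$ is a fractional Brownian motion (fBm) with Hurst parameter $H>1/4$ and the $g_k$ are smooth and bounded. An inertial manifold is an invariant Lipschitz graph over finitely many Fourier modes that contains the attractor and tracks every solution at an exponential rate. We prove that a dissipative equation \eqref{spde} has inertial manifolds if $m=d=1$, however strong the noise is, and that for every other pair $(m,d)$ they are destroyed by an arbitrarily weak noise.

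Our starting point is the work of Gao, Garrido-Atienza and Schmalfu{\ss} \cite{GGS}, who obtained a random attractor for evolution equations with a nonlinear multiplicative fBm of small trace and $H>1/2$. Existence of attractors has since been proved for rough noise by Yang {\it et al.} \cite{YLZ} and Blessing and Seitz \cite{BS}, and for singular equations with bounded coefficients by Blessing and Ghani Varzaneh \cite{BG}. These results do not say whether the long-time dynamics is that of a finite-dimensional system. For deterministic equations this follows from a spectral gap condition, see Foias {\it et al.} \cite{FST} and the survey \cite{Ze}. The same condition works for additive and linear noise, see Bensoussan and Flandoli \cite{BF}, Chueshov and Girya \cite{CG} and Duan {\it et al.} \cite{DLS}. For nonlinear noise there are manifolds in a mean square sense, see Da Prato and Debussche \cite{DD}, and local manifolds near a stationary solution, see Garrido-Atienza {\it et al.} \cite{GLS} and Kuehn and Neam\c tu \cite{KN}. To our knowledge the existence of pathwise inertial manifolds for general nonlinear noise was open, even for the Allen--Cahn equation on the circle with $H=1/2$.

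The article has two parts. In the first one, Sections 2--4, we prove existence. The cohomology method, which \cite{GGS} avoids, turns out to be available for \eqref{spde}: averaging the flow of the noise back to a stopping time gives a stationary conjugacy with a random equation. For ordinary equations with white noise, conjugacies of this kind are due to Imkeller and Schmalfu{\ss} \cite{IS} and Imkeller and Lederer \cite{IL}. The random equation depends on the gradient and its Lipschitz constant is an unbounded process, so no gap condition holds. We use instead the cone of functions with at most $2n$ sign changes, whose invariance does not depend on the size of the coefficients. Zero numbers were used by Brunovsk\'y \cite{Br} to represent deterministic attractors as graphs, and by Chow {\it et al.} \cite{CLM} to construct Floquet bundles. What we need in addition is an estimate that involves only time averages of the coefficients. This is Lemma \ref{nodal}, and it leads to the existence result, Theorem \ref{main}.

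In the second part, Section 5, we show that spectral gaps give no protection against nonlinear noise. Under a bracket condition that does not involve the intensity, no non-anticipating invariant graph exists unless $m=d=1$ (Theorem \ref{none}). In an example the attractor itself is not contained in any finite-dimensional $C^1$ manifold (Theorem \ref{example}). Deterministic counterexamples were given by Eden {\it et al.} \cite{EKZ} and by Kostianko and Zelik \cite{KZ}; the latter also found a difference between scalar equations and systems with advection. In those examples the gap condition fails, whereas in ours the equation without noise satisfies it.

We treat only periodic boundary conditions and bounded diffusion coefficients acting pointwise, a class different from the abstract one in \cite{GGS}. We do not study smoothness of the manifolds beyond Lipschitz continuity.

\section{Preliminaries}
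Let $\T^d=(\R/2\pi\mathbb Z)^d$. We write $\|\cdot\|_j$ for the norm of $C^j(\T^d;\R^m)$ and $|\cdot|_2$ for the $L^2$ norm. The phase space is $V=C^1(\T^d;\R^m)$. For $n\ge1$ let $E_n$ be the space of $\R^m$-valued trigonometric polynomials with frequencies of length at most $n$, let $P=P_n$ be the orthogonal projection onto $E_n$, and let $Q=\id-P$. The letter $c$ denotes deterministic constants that may change from line to line.

\subsection{Dynamical systems}
Our probability space $\Omega$ consists of two-sided paths with $\omega(0)=0$, and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. An object is {\em adapted} if it is measurable with respect to $\mathcal F_0=\sigma(\omega(s):s\le0)$.

A {\em random dynamical system} is a measurable map $\varphi:\R^+\times\Omega\times V\to V$, continuous in $(t,u)$, with $\varphi(0,\omega)=\id$ and $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega)$, see Arnold \cite{Ar}. A random set is {\em tempered} if it lies in a ball whose radius grows subexponentially along the orbits of $\theta$. A {\em random attractor} is a compact tempered random set $\cA$ with $\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ that attracts all tempered sets in the pullback sense.

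\begin{theorem}[see \cite{FS,GGS}]\label{attr}
If a compact tempered random set $B$ pullback absorbs all tempered sets, then $\varphi$ has a unique random attractor.
\end{theorem}

By invariance and attraction, $\cA(\omega)$ consists of the values $u(0)$ of the complete orbits that satisfy $u(t)\in B(\theta_t\omega)$ for all $t$.

\begin{definition}\label{def}
An {\em adapted graph} over $E_n$ is a family
\[
\cM(\omega)=\{e+h(\omega,e):e\in O(\omega)\},
\]
where $O(\omega)\subset E_n$ is open and non-empty, $h(\omega,\cdot):O(\omega)\to QV$ is continuous, and both $\{(\omega,e):e\in O(\omega)\}$ and $h$ are $\mathcal F_0\otimes\mathcal B(E_n)$-measurable. It is {\em invariant} if for each $t\ge0$, almost surely, the solutions starting in $\cM(\omega)$ exist up to time $t$ and $\varphi(t,\omega)\cM(\omega)\subset\cM(\theta_t\omega)$.

It is an {\em inertial manifold with rate $\gamma>0$} if the following holds on a $\theta$-invariant set of full measure.
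\begin{itemize}
\item[(i)] $h(\omega,\cdot)$ is Lipschitz continuous, $\cA(\omega)\subset\cM(\omega)$, and $\varphi(t,\omega)\cM(\omega)\subset\cM(\theta_t\omega)$ for all $t\ge0$.
\item[(ii)] For every $u_0\in V$ there are $t_0\ge0$ and $\bar u_0\in\cM(\theta_{t_0}\omega)$ such that
\[
\limsup_{t\to\infty}\frac1t\log\|\varphi(t,\omega,u_0)-\varphi(t-t_0,\theta_{t_0}\omega,\bar u_0)\|_1\le-\gamma .
\]
\end{itemize}
\end{definition}

\subsection{Flows driven by fractional Brownian motion}
Throughout, $\omega$ is an fBm in a separable Hilbert space $U$ with an injective trace class covariance. We assume $H\in(1/4,1)$ if $\dim U<\infty$ and $H\in(1/2,1)$ otherwise. The map $g:\T^d\times\R^m\to L(U,\R^m)$ is bounded together with all its derivatives. The $g_k$ and $\omega_k$ in \eqref{spde} are the components in an eigenbasis of the covariance. The function $f$ is smooth.

Fix $p>1/H$ with $\lfloor p\rfloor=\lfloor1/H\rfloor$, and $\alpha\in(1/p,H)$. Along a suitable sequence of mollifiers, the lifts of the mollified paths converge almost surely, on every compact interval, to a geometric $\alpha$-H\"older rough path $\bo$. Its homogeneous H\"older norm has finite moments of all orders \cite[Chapter 15]{FV}. For $H>1/2$ this is just the path $\omega$. Let $\Omega$ be the set where the convergence holds. It is invariant under $\theta$ and under the addition of smooth paths, and these operations shift and translate $\bo$. The shift is ergodic \cite{GS}. We write $|||\bo|||_{s,t}$ for the homogeneous $p$-variation norm on the interval with end points $s$ and $t$.

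For $s,t\in\R$ let $\Phi_{s,t}(x,y)$ be the value at time $t$ of the solution of $dY=g(x,Y)\,d\bo$, $Y(s)=y$, where $x$ is a parameter. We use the following facts, see \cite[Chapters 10 and 11]{FV}, and \cite{LL} for $\dim U=\infty$. The maps $\Phi_{s,t}(x,\cdot)$ form a flow of diffeomorphisms of $\R^m$. They are smooth in $(x,y)$, and all derivatives depend continuously on $s$, $t$ and $\bo$, locally uniformly in $(x,y)$. For every $j$ and $K$,
\begin{equation}\label{flow}
\|\Phi_{s,t}-\id\|_{C^j_b}\le c_{j,K}\,|||\bo|||_{s,t}\qquad\text{if }|||\bo|||_{s,t}\le K,
\end{equation}
where $\id(x,y)=y$.

We call an adapted random variable $X\ge0$ {\em moderate} if $t\mapsto X(\theta_t\omega)$ is continuous and $\sup_{|t|\le1}X(\theta_t\omega)$ has finite moments of all orders. Then $X(\theta_t\omega)=o(|t|)$ almost surely. Sums, products and positive powers of moderate variables are moderate. So are $\sup_{-1\le t\le0}X(\theta_t\omega)$ and the integrals of $X(\theta_t\omega)$ over $t<0$ against $e^{\lambda t}$ or $e^{\lambda t}|t|^{-1/2}$, $\lambda>0$. We tacitly pass to a $\theta$-invariant set of full measure on which this sublinear growth, and the ergodic theorem in both time directions, hold for the countably many variables used below.

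The next lemma bounds the variation of the noise by the integral of a stationary adapted process.

\begin{lemma}\label{density}
There is a moderate $\kappa\ge1$ such that $|||\bo|||_{s,t}^p\le\int_s^t\kappa(\theta_\tau\omega)\,d\tau$ whenever $0\le t-s\le1$.
\end{lemma}
\begin{proof}
Choose $q$ with $(\alpha-1/p)q>1$ and put $\kappa_0(\omega)=\int_0^1\|\bo_{-\tau,0}\|^q\tau^{-1-q/p}d\tau$, where $\|\bo_{s,t}\|$ is the homogeneous norm of the increment. The integrand is at most the $q$-th power of the $\alpha$-H\"older norm on $[-1,0]$, so $\kappa_0$ is moderate. The variation embedding of Friz and Victoir \cite[Theorem 2]{FVemb}, which holds for paths in metric spaces, states that
\[
|||\bo|||_{s,t}\le c\,(t-s)^{\frac1p-\frac1q}\Big(\iint_{[s,t]^2}\frac{\|\bo_{\tau,\tau'}\|^q}{|\tau-\tau'|^{1+q/p}}\,d\tau\, d\tau'\Big)^{\frac1q}.
\]
The double integral is at most $2\int_s^t\kappa_0(\theta_\tau\omega)d\tau$. By Young's inequality we can take $\kappa=c(1+\kappa_0)$.
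\end{proof}

\section{Parabolic equations driven by fractional Brownian motion}
We define solutions by the usual flow transformation, see for instance Diehl and Friz \cite{DF}. Let $u\in C([s,T];V)$ be continuous with values in every $C^j$ on $(s,T]$. It is a {\em solution} of \eqref{spde} if
\begin{equation}\label{sol}
\partial_t\big[\Phi_{t,\tau}(x,u(t,x))\big]=D_y\Phi_{t,\tau}(x,u)\,\big(\Delta u+f(x,u,\nabla u)\big)
\end{equation}
for one $\tau\in\R$. By the flow property, \eqref{sol} then holds for every $\tau$.

If $\Xi(x,y)$ is smooth and a diffeomorphism in $y$, we write $\Xi(v)$ for the function $x\mapsto\Xi(x,v(x))$. For $u=\Xi(v)$ we have $\Delta u+f(x,u,\nabla u)=\Xi_y\,(\Delta v+F[\Xi])$, where
\[
F[\Xi](x,v,\nabla v)=\Xi_y^{-1}\Big(\Delta_x\Xi+\sum_i\big(2\,\Xi_{x_iy}\partial_iv+\Xi_{yy}(\partial_iv,\partial_iv)\big)+f(x,\Xi,\nabla_x\Xi+\Xi_y\nabla v)\Big).
\]
Thus \eqref{sol} says that $z(t)=\Phi_{t,s}(u(t))$ solves
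\begin{equation}\label{local}
z_t=\Delta z+F[\Phi_{s,t}](x,z,\nabla z).
\end{equation}
The nonlinearity and all its derivatives in $(x,z,\nabla z)$ are continuous, so the standard semilinear theory applies \cite[Chapter 7]{Lu}. Each initial value in $V$ has a unique maximal solution, which continues as long as it is bounded in $V$. It depends continuously on the initial time, the initial value and the nonlinearity. A bound in $V$ on $[t-1,t]$ gives bounds in every $C^j$ at time $t$, in terms of local bounds for the derivatives of the nonlinearity.

The solutions form a local cocycle $\varphi$, which is measurable by Picard iteration. They are the limits of the classical solutions driven by the mollified paths. In particular, for $H=1/2$ they are the Stratonovich solutions. It\^o equations are covered by adding a bounded term to $f$.

\subsection{A stationary change of coordinates for \eqref{spde}}
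For $\eps\in(0,1]$ define the stopping time $\hat T(\omega)\in[-1,0)$ and the map $\Theta$ by
\[
\int_{\hat T(\omega)}^0\kappa(\theta_\tau\omega)\,d\tau=\eps,\qquad
\Theta(\omega,x,y)=\frac1\eps\int_{\hat T(\omega)}^0\Phi_{0,\tau}(x,y)\,\kappa(\theta_\tau\omega)\,d\tau .
\]

\begin{theorem}\label{cohom}
If $\eps$ is small enough, $\Theta(\omega,x,\cdot)$ is a diffeomorphism of $\R^m$. The map $\Theta$ and its inverse $\Xi$ are adapted, and for all $j$ and $\omega$
\begin{equation}\label{near}
\|\Theta(\omega)-\id\|_{C_b^j}+\|\Xi(\omega)-\id\|_{C^j_b}\le c_j\eps^{1/p}.
\end{equation}
A function $u$ solves \eqref{spde} if and only if $v(t)=\Theta(\theta_t\omega)(u(t))$ solves
\begin{equation}\label{rpde}
v_t=\Delta v+F(\theta_t\omega,x,v,\nabla v),\qquad F=F[\Xi]+\frac\kappa\eps\big(\Xi-\Phi_{0,\hat T}(x,\Xi)\big).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{density}, $|||\bo|||_{\hat T,0}\le\eps^{1/p}$. Since $\Theta$ is an average of the maps $\Phi_{0,\tau}$, its estimate follows from \eqref{flow}. If $c_1\eps^{1/p}\le1/2$, the inverse function theorem gives $\Xi$ and its estimate.

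The function $\tau(t)=t+\hat T(\theta_t\omega)$ is $C^1$ and satisfies $\kappa(\theta_{\tau(t)}\omega)\tau'(t)=\kappa(\theta_t\omega)$. Moreover,
\[
v(t,x)=\frac1\eps\int_{\tau(t)}^t\Phi_{t,s}(x,u(t,x))\,\kappa(\theta_s\omega)\,ds .
\]
If $u$ is a solution, then by \eqref{sol} the integrand is continuously differentiable in $t$, and
\[
v_t=\Theta_y(\theta_t\omega,x,u)\,(\Delta u+f)+\frac{\kappa(\theta_t\omega)}\eps\big(u-\Phi_{t,\tau(t)}(x,u)\big).
\]
This is \eqref{rpde}, because $\Theta_y=\Xi_y^{-1}$. The converse follows from uniqueness for \eqref{rpde}, since $u$ is bounded in $V$ exactly when $v$ is.
\end{proof}

\subsection{Random attractors for scalar equations}
We shall use the following conditions, with constants $c,\nu,\lambda,\eta>0$:
\begin{gather}
|f(x,u,\xi)|\le c(1+|u|)^\nu(1+|\xi|),\qquad |f_u|+|f_\xi|\le c(1+|u|+|\xi|)^\nu,\label{F1}\\
m=1\quad\text{and}\quad f(x,u,\xi)\sgn u\le c-\lambda|u|\quad\text{for }|\xi|\le\eta.\label{F2}
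\end{gather}
They hold for polynomials in $u$ of odd degree with negative leading coefficient, and for the damped Burgers nonlinearity $-u-uu_x$.

\begin{lemma}\label{grad}
Assume \eqref{F1}, with $m$ and $d$ arbitrary. There are constants $c,\nu'$ with the following property. If $u$ solves \eqref{spde} on $[t-\tau,t]$, $0<\tau\le1$, and $K\ge1$ bounds $\|u(s)\|_0$ and $\kappa(\theta_s\omega)$ on this interval, then $\|u(t)\|_1\le c\,\tau^{-1/2}K^{\nu'}$.
\end{lemma}

The proof is given in the Appendix.

\begin{theorem}\label{scalar}
Assume \eqref{F1} and \eqref{F2}. Then \eqref{spde} generates a random dynamical system on $V$, and this system has a random attractor. Moreover, there are moderate variables $r,R\ge1$ such that the solutions of \eqref{rpde} satisfy
\begin{gather}
\big(\|v(t)\|_0-r(\theta_t\omega)\big)^+\le e^{-\lambda t/2}\big(\|v(0)\|_0-r(\omega)\big)^+\quad\text{for }t\ge0,\label{sup}\\
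\|v(t)\|_1\le R(\theta_t\omega)-1\quad\text{for }t\ge1,\quad\text{if }v(0)\in B_0(\omega):=\{v\in V:\|v\|_0<r(\omega)+1\}.\label{C1}
\end{gather}
\end{theorem}
\begin{proof}
Fix $\eps$ so small that $\|\Xi-\id\|_{C^2_b}\le\min(\eta,1/2)$. At a point where $|v(t,\cdot)|$ attains a maximum of size at least $1$ we have $\nabla v=0$, $|\nabla_x\Xi|\le\eta$ and $\sgn\Xi=\sgn v$. Hence $v_t\sgn v\le c\kappa-\frac\lambda2|v|$ there. The maximum principle gives \eqref{sup} with $r=c\int_{-\infty}^0e^{\lambda s/2}\kappa(\theta_s\omega)ds$, where we take $c\ge\lambda$. Lemma \ref{grad} now gives global existence. It also gives \eqref{C1}, with $R$ a constant times a power of $\sup_{-1\le s\le0}(r+\kappa)(\theta_s\omega)$.

Let $B(\omega)$ be the closure of the set of values $v(0)$ of solutions with $v(-2)\in B_0(\theta_{-2}\omega)$. It is absorbing by \eqref{sup}. It is tempered and compact by \eqref{C1} and smoothing. Thus Theorem \ref{attr} applies to \eqref{rpde}, and \eqref{near} transfers the attractor to \eqref{spde}.
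\end{proof}

\section{Inertial manifolds for scalar equations on the circle}
In this section $m=d=1$, conditions \eqref{F1} and \eqref{F2} hold, and $n\ge1$ is fixed. Constants may depend on $n$ unless we say otherwise.

\subsection{Sign changes of solutions of linear equations}
For $w\in C(\T)$ put
\[
\alt(w)=\sup\Big\{\min_i\big((-1)^iw(x_i)\big)^+:\ x_1<\dots<x_{2n+2}<x_1+2\pi\Big\},\qquad \cC=\{w:\alt(w)=0\}.
\]
Thus $\cC$ consists of the functions with at most $2n$ sign changes. It contains $E_n$, and it is closed under uniform limits and under multiplication by positive functions. For any $w$, the function
\[
w^\flat=\sgn(w)\,(|w|-\alt(w))^+
\]
lies in $\cC$ and satisfies $\|w-w^\flat\|_0\le\alt(w)$.

Let $\|\cdot\|_-$ be the norm of $H^{-2n-1}(\T)$. We begin with a quantitative form of the Sturm--Hurwitz theorem.

\begin{lemma}\label{hurwitz}
For $w\in\cC$ we have $\|w\|_-\le c\,|Pw|_2$.
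\end{lemma}
\begin{proof}
There are $2j\le2n$ points $y_l$ such that $wq\ge0$, where $q=\pm\prod_l\sin\frac{x-y_l}2\in E_n$. Put $\zeta=e^{ix}$. The divided difference $\phi\mapsto(\phi-\phi(y))/(\zeta-e^{iy})$ is bounded from $C^{l}$ to $C^{l-1}$, uniformly in $y$. Let $\phi$ be real with $\|\phi\|_{2n}\le1$. Taking $2j$ divided differences of $\zeta^j\phi$ we obtain
\[
\zeta^j\phi=N(\zeta)+\phi_1\prod_l(\zeta-e^{iy_l}).
\]
Here $N$ is a polynomial of degree less than $2j$, and its coefficients and $\|\phi_1\|_0$ are at most $c$. Hence $e=\operatorname{Re}(\zeta^{-j}N(\zeta))\in E_n$ satisfies $\|e\|_0\le c$ and $|\phi-e|\le c|q|$. It follows that
\[
\Big|\int w\phi\Big|\le\Big|\int we\Big|+c\int wq\le c\,|Pw|_2 .
\]
The embedding $H^{2n+1}\subset C^{2n}$ completes the proof.
\end{proof}

Consider on $[0,T]\times\T$ the linear equation
\begin{equation}\label{lin}
w_t=w_{xx}+b\,w_x+a\,w
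\end{equation}
with bounded continuous coefficients. We call it {\em $K$-regular} if $\|a(t)\|_{2n+2}\le K$ and $\|b(t)\|_{2n+2}\le K$ for all $t$. We use two forms of Sturm's theorem.
\begin{itemize}
\item[(S1)] If $w$ is continuous, is a classical solution for $t>0$, and $w(0)\in\cC$, then $w(t)\in\cC$ for all $t$, see \cite{Ma,An}.
\item[(S2)] A solution of a $K$-regular equation with $w(t)\ne0$ for all $t$ has only simple zeros at some time. Here the coefficients need only be measurable in $t$.
\end{itemize}
To obtain (S2) we use the theorem of Angenent \cite{An} on periodic solutions of $w_t=a_2w_{xx}+a_1w_x+a_0w$. It assumes that $a_2>0$ and that $a_2^{\pm1}$, $\partial_ta_2$, $\partial_xa_2$, $\partial_x^2a_2$, $a_1$, $\partial_ta_1$, $\partial_xa_1$, $a_0$ are bounded. It states that the number of zeros of a non-trivial solution is finite for $t>0$ and drops strictly across each time with a multiple zero. The substitution $x=X(t,y)$, with $X_t=-b(t,X)$ and $X(0,y)=y$, brings \eqref{lin} into this form, with $a_2=X_y^{-2}$ and $a_1=-X_{yy}X_y^{-3}$.

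\begin{lemma}\label{cone}
Let \eqref{lin} be $K$-regular on $[0,1]$. There are $c_K,\eta_K>0$, depending only on $K$ and $n$, such that every solution with continuous initial value has the following properties.
\begin{itemize}
\item[(a)] If $w(0)\in\cC$, then $\|w(t)\|_4\le c_K|Pw(0)|_2$ for $t\in[\frac12,1]$, and $|Pw(s)|_2\le c_K|Pw(t)|_2$ for $s,t\in[0,1]$.
\item[(b)] If $w(0)\in\cC$, there is $t\in[\frac12,1]$ such that $w(t)+z\in\cC$ whenever $\|z\|_1\le\eta_K|Pw(0)|_2$.
\item[(c)] If $w(1)\notin\cC$, then $\|w(1)\|_1\le c_K\alt(w(0))$.
\end{itemize}
\end{lemma}
\begin{proof}
For integers $-2n-1\le s\le5$, multiplication by $a$ and $b$ is bounded on $H^{s-1}$. Hence $\frac d{dt}\|w\|_{H^s}^2+\|w\|^2_{H^{s+1}}\le c_K\|w\|_{H^s}^2$. Iterating in $s$ we get, for every solution,
\begin{equation}\label{smooth}
\|w(t)\|_4\le c_K\|w(0)\|_-,\qquad t\in[\tfrac12,1].
\end{equation}

(a) The first estimate follows from \eqref{smooth} and Lemma \ref{hurwitz}. Testing \eqref{lin} with elements of $E_n$ and using (S1), we find $|\frac d{dt}Pw|_2\le c_K\|w\|_-\le c_K|Pw|_2$. This gives the second estimate.

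(b) Suppose this fails. Then there are solutions $w_j$ of $K$-regular equations, with $w_j(0)\in\cC$ and $|Pw_j(0)|_2=1$, such that for every $t\in[\frac12,1]$ the distance in $V$ from $w_j(t)$ to the complement of $\cC$ is at most $1/j$. By (a) and the equation, a subsequence converges in $C([\frac12,1];C^2)$, and its coefficients converge weakly-$*$. The limit $w$ solves a $K$-regular equation, lies in $\cC$, and has $Pw(t)\neq0$ for all $t$. By (S2), some $w(t)$ has only simple zeros, and there are at most $2n$ of them. A neighbourhood of this function in $V$ lies in $\cC$, which is a contradiction.

(c) Write $w=w'+z$, where $w'$ is the solution with initial value $w(0)^\flat$. By \eqref{smooth}, $\|z(t)\|_1\le c_K\alt(w(0))$ on $[\frac12,1]$. By (S1), $w(t)\notin\cC$ for all $t\le1$. So (b), applied to $w'$, forces $\eta_K|Pw'(0)|_2\le c_K\alt(w(0))$. Now apply (a) to $w'$ and enlarge $c_K$.
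\end{proof}

The constants in Lemma \ref{cone} come from compactness and cannot be averaged over the noise. The exponential rate will come from the next lemma, whose constants are explicit. Its proof borrows the idea of Carleman's approach to the Denjoy conjecture: many disjoint nodal domains must be narrow on average.

\begin{lemma}\label{nodal}
Let $w\in C([0,T];V)$ solve \eqref{lin} classically for $t>0$. Suppose that $|a|,|b|\le\ell(t)$, where $\ell\ge1$. Then
\[
\alt(w(T))^3\le\tfrac32\,\|w_x(T)\|_0\,|w(0)|_2^2\,\exp\Big(-(n+1)^2T+3\int_0^T\ell(t)^2dt\Big).
\]
\end{lemma}
\begin{proof}
Let $0<\delta<\alt(w(T))$ and choose points $x_1,\dots,x_{2n+2}$ in cyclic order with $(-1)^iw(T,x_i)\ge\delta$. Let $D_i$ be the connected component of $\{w\ne0\}\subset[0,T]\times\T$ that contains $(T,x_i)$. Write $D_i(t)$ for its section at time $t$, and put $I_i(t)=\int_{D_i(t)}w^2dx$.

Since $w$ vanishes on the relative boundary of $D_i$, the function $w^21_{D_i}$ is continuous, and it is $C^1$ for $t>0$. Integration by parts on the intervals that form $D_i(t)$ gives
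\begin{equation}\label{energy}
I_i'=2\int_{D_i(t)}(-w_x^2+bww_x+aw^2)\,dx\le-\int_{D_i(t)}w_x^2\,dx+3\ell^2I_i .
\end{equation}
As $I_i(T)>0$, it follows that $I_i>0$ on $[0,T]$. In particular, every $D_i$ reaches $t=0$.

The sets $D_i$ are distinct. Indeed, let $x_i\ne x_j$ carry the same sign. Each of the two arcs between them contains a point $x_l$ of the opposite sign, and $(T,x_l)$ is joined to $t=0$ by a path in $D_l$. These two paths separate $(T,x_i)$ from $(T,x_j)$ in the cylinder.

Consequently $\sum_i|D_i(t)|\le2\pi$. By Poincar\'e's inequality, the last integral in \eqref{energy} is at least $\pi^2|D_i(t)|^{-2}I_i$. By convexity, the mean over $i$ of $\pi^2|D_i(t)|^{-2}$ is at least $(n+1)^2$. Averaging the inequalities for $(\log I_i)'$, we obtain
\[
\min_iI_i(T)\le|w(0)|_2^2\exp\Big(-(n+1)^2T+3\int_0^T\ell^2dt\Big).
\]
Finally, $|w(T,x)|\ge\delta-\|w_x(T)\|_0|x-x_i|$ gives $I_i(T)\ge2\delta^3/(3\|w_x(T)\|_0)$.
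\end{proof}

\subsection{Invariant graphs for the truncated equation}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $A=\partial_x^2-1$ we consider
\begin{equation}\label{trunc}
v_t=Av+\tilde F(\theta_t\omega,x,v,v_x),\qquad \tilde F(\omega,x,v,\xi)=\chi\Big(\frac v{R}\Big)\chi\Big(\frac\xi{R}\Big)\big(v+F(\omega,x,v,\xi)\big).
\end{equation}
This equation agrees with \eqref{rpde} as long as $\|v(t)\|_1\le R(\theta_t\omega)$. By \eqref{near} and \eqref{F1} there is a moderate $L\ge R+\kappa$, independent of $n$, with $1+|\tilde F|+|\tilde F_v|+|\tilde F_\xi|\le L$. We put
\begin{equation}\label{gamma}
\gamma_n=\tfrac13(n+1)^2-\mathbb E L^2
\end{equation}
and assume for the rest of this section that $\gamma_n>0$.

The truncation acts pointwise. Therefore the difference of two solutions of \eqref{trunc} solves \eqref{lin} with $|a|,|b|\le L(\theta_t\omega)$. Smoothing gives the following property.
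\begin{itemize}
\item[(R)] If $L(\theta_t\omega)$ and the norms in $V$ of both solutions are at most $K$ on $[s-1,s+1]$, then the equation for their difference is $K'$-regular on $[s,s+1]$, where $K'$ depends only on $K$ and $n$.
\end{itemize}
The variable $\rho=c\int_{-\infty}^0e^s(1+|s|^{-1/2})L(\theta_s\omega)ds$ is moderate. By the variation of constants formula, for $s\le t$,
\begin{equation}\label{duh}
\|v(t)-e^{(t-s)A}v(s)\|_1\le\rho(\theta_t\omega).
\end{equation}

\begin{lemma}\label{bound}
Let $w$ be the difference of two solutions of \eqref{trunc} on $[s,s+1]$. If $w(s+1)\notin\cC$, then
\[
\|w(s)\|_1\le c\Big(\|Qw(s)\|_1+\sup_{s\le t\le s+1}\rho(\theta_t\omega)\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{duh}, $w(t)=e^{(t-s)A}Pw(s)+z(t)$ with $\|z(t)\|_1\le\|Qw(s)\|_1+2\rho(\theta_t\omega)$. The first term lies in $\cC$ and solves a $1$-regular equation. By (S1), $w(t)\notin\cC$ on $[s,s+1]$. Lemma \ref{cone}(b) therefore gives $\eta_1|Pw(s)|_2\le\sup_t\|z(t)\|_1$.
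\end{proof}

We call a solution of \eqref{trunc} on $\R$ {\em slow} if $\|Qv(t)\|_1=O(|t|)$ as $t\to-\infty$. Applying $Q$ in \eqref{duh} and letting $s\to-\infty$, we see that a slow solution satisfies
\begin{equation}\label{Q}
\|Qv(t)\|_1\le c\rho(\theta_t\omega).
\end{equation}

\begin{lemma}\label{slow}
For each $e\in E_n$ there is exactly one slow solution $v^e$ with $Pv^e(0)=e$, and $v^e(t)$ is adapted for $t\le0$. The difference of two slow solutions lies in $\cC$ at all times. For every $S>0$, the map $e\mapsto v^e\in C([-S,0];V)$ is Lipschitz continuous on bounded sets.
\end{lemma}
\begin{proof}
We first show that $e$ determines $v(0)$. Let $w$ be the difference of two slow solutions, with $Pw(0)=0$ and $w(0)\ne0$. By Lemma \ref{hurwitz}, $\alt(w(0))>0$. By (S1), $w(t)\notin\cC$ for all $t\le0$, so Lemma \ref{bound} gives $\|w(-T)\|_1=O(T)$. Lemma \ref{nodal} on $[-T,0]$ and the ergodic theorem now yield $\alt(w(0))\le e^{-\gamma_nT+o(T)}$. Letting $T\to\infty$ gives a contradiction.

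For existence, consider the map that sends $e'\in E_n$ to $Pv(0)$, where $v$ is the solution with $v(-T)=e'$. It is continuous, and by \eqref{duh} it differs from the invertible map $e^{TA}$ by a bounded term. By Brouwer's theorem it is onto. It is injective by Lemma \ref{cone}(a), since these solutions are smooth in $x$ from the start. So it is a homeomorphism, and its inverse is measurable in $\omega$. Thus there is a unique solution $v_T^e$ with $v_T^e(-T)\in E_n$ and $Pv_T^e(0)=e$, and it is adapted on $[-T,0]$.

By \eqref{duh}, $v_T^e$ satisfies \eqref{Q}, and
\begin{equation}\label{Pb}
|Pv_T^e(t)|_2\le c_S\big(|e|_2+\rho(\omega)\big)\qquad\text{for }-T\le-S\le t\le0 .
\end{equation}
By smoothing and the Arzel\`a--Ascoli theorem, every sequence $T\to\infty$ has a subsequence along which $v_T^e$ converges, locally uniformly in time, to a slow solution. By the first step, the whole family $v_T^e(0)$ converges.

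By (S1), $v_T^e(0)-v_T^{e'}(0)\in\cC$. So differences of slow solutions lie in $\cC$ at time $0$. Replacing $\omega$ by $\theta_t\omega$, we see that they do so at all times.

The bounds \eqref{Q} and \eqref{Pb} hold for all slow solutions with $Pv(0)=e$. Hence (R) and Lemma \ref{cone}(a) give $\sup_{[-S,0]}\|w\|_1\le C|Pw(0)|_2$ for the difference $w$ of two slow solutions. The constant $C$ is uniform when their projections at time $0$ lie in a bounded set. This proves uniqueness and Lipschitz continuity. Finally, $v^e=\lim_Tv_T^e$ is adapted.
\end{proof}

We obtain tracking orbits by matching the low modes at a late time, as in Robinson \cite{Ro}.

\begin{lemma}\label{track}
Let $v$ solve \eqref{trunc}, with $\|v(t)\|_1\le R(\theta_t\omega)$ for $t\ge0$. Then there is a slow solution $\bar v$ with $\|v(t)-\bar v(t)\|_1\le e^{-\gamma_nt+o(t)}$ as $t\to\infty$.
\end{lemma}
\begin{proof}
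Let $\bar v_T$ be the slow solution with $P\bar v_T(T)=Pv(T)$, and put $w_T=v-\bar v_T$. If $w_T(T)=0$ for some $T$, we are done. Otherwise $w_T(t)\notin\cC$ on $[0,T]$, by Lemma \ref{hurwitz} and (S1). Then Lemma \ref{bound} and \eqref{Q} give
\[
\|w_T(t)\|_1\le Z(\theta_t\omega)\quad\text{for }0\le t\le T-1,\qquad Z=c\Big(R+\sup_{0\le s\le1}\rho\circ\theta_s\Big).
\]
In particular $P\bar v_T(0)$ is bounded. So along a sequence $T\to\infty$ the $\bar v_T$ converge to a slow solution $\bar v$. Put $w=v-\bar v$. By Lemma \ref{nodal} and the ergodic theorem,
\[
\alt(w_T(t))\le e^{-\gamma_nt+o(t)},\qquad\text{uniformly in }T\ge t+1 .
\]

Choose $K$ such that $\Omega_K=\{\sup_{|s|\le1}(Z+L)(\theta_s\omega)\le K\}$ has positive probability. If $\theta_t\omega\in\Omega_K$ and $1\le t\le T-2$, then (R) and Lemma \ref{cone}(c) give $\|w_T(t+1)\|_1\le c_{K'}\alt(w_T(t))$. Letting $T\to\infty$ we obtain
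\begin{equation}\label{good}
\|w(t+1)\|_1\le e^{-\gamma_nt+o(t)}\qquad\text{along the times with }\theta_t\omega\in\Omega_K .
\end{equation}

These times have positive density. So for $\delta>0$ and all large $t'$, one of them, say $t$, lies in $[(1-\delta)t',t'-1]$. Put $L_*=\sup_{|s|\le1}L\circ\theta_s$. The singular Gronwall lemma on unit intervals gives
\[
\|w(t')\|_1\le\exp\Big(c\int_{(1-\delta)t'}^{t'+1}L_*(\theta_s\omega)^2ds\Big)\|w(t+1)\|_1 .
\]
By the ergodic theorem the exponent equals $c\,\delta t'\,\mathbb EL_*^2+o(t')$. Since $\delta$ is arbitrary, \eqref{good} implies the claim.
\end{proof}

\subsection{Inertial manifolds for \eqref{spde}}
It remains to remove the truncation and to return to the original coordinates.

\begin{theorem}\label{main}
Let $m=d=1$ and assume \eqref{F1} and \eqref{F2}. There is a constant $c_*$ such that, for every $n\ge1$ with $(n+1)^2>3c_*$, equation \eqref{spde} has an inertial manifold over $E_n$. It has dimension $2n+1$ and rate $\frac13(n+1)^2-c_*$. No condition is imposed on the size of $f$, of $g$ or of the covariance.
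\end{theorem}
\begin{proof}
Take $c_*=\mathbb EL^2$. Let $\cN(\omega)$ be the set of values $v(0)$ of the slow solutions that satisfy
\[
v(-1)\in B_0(\theta_{-1}\omega),\qquad\|v(t)\|_1<R(\theta_t\omega)\quad\text{for }-1\le t\le0 .
\]
By Lemma \ref{slow}, $\cN$ is an adapted Lipschitz graph over a bounded open subset of $E_n$. By smoothing, $\cN(\omega)$ is bounded in every $C^j$.

Such a $v$ solves \eqref{rpde} on $[-1,0]$. By \eqref{sup} and \eqref{C1}, its continuation as a solution of \eqref{rpde} stays in $B_0(\theta_t\omega)$ and has norm less than $R(\theta_t\omega)$. So this continuation solves \eqref{trunc} and equals $v$. It follows that $v(t)\in\cN(\theta_t\omega)$ for $t\ge0$, that is, $\cN$ is invariant under \eqref{rpde}.

A complete orbit in the attractor of \eqref{rpde} satisfies $\|v(t)\|_0\le r(\theta_t\omega)$ and $\|v(t)\|_1\le R(\theta_t\omega)-1$. Hence it is slow and lies in $\cN$. An arbitrary solution of \eqref{rpde} satisfies $\|v(t)\|_0\le r(\theta_t\omega)+\frac12$ and $\|v(t)\|_1\le R(\theta_t\omega)-1$ for large $t$. After a shift of time, Lemma \ref{track} provides a slow solution $\bar v$ that tracks it at the rate $\gamma_n$. The two bounds then show that $\bar v(t)\in\cN(\theta_t\omega)$ for large $t$.

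Now put $\cM(\omega)=\Xi(\omega)\cN(\omega)$. By Theorem \ref{cohom} it is invariant and contains $\cA(\omega)$. It has the tracking property, because $\Xi$ has Lipschitz constant at most $cR$ on the ball of radius $R$ in $V$.

It remains to see that $\cM$ is a graph. Let $u_i=\Xi(v_i)$, where $v_1,v_2$ are values of slow solutions at time $0$. Then $u_1-u_2=\mu\,(v_1-v_2)$ for a smooth function $\mu\ge\frac12$, so $u_1-u_2\in\cC$. By Lemma \ref{hurwitz}, the continuous map $e\mapsto P\,\Xi(v^e(0))$ is injective. It differs from the identity by a bounded term, so it is an adapted homeomorphism of $E_n$. Thus $\cM$ is an adapted graph. For $v_1,v_2\in\cN(\omega)$, each derivative of $\mu$ is bounded by a constant depending only on $\omega$ and its order. With constants $C=C(\omega)$ we therefore get
\[
\|u_1-u_2\|_1\le C|P(v_1-v_2)|_2\le C\|v_1-v_2\|_-\le C\|u_1-u_2\|_-\le C|P(u_1-u_2)|_2 ,
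\]
where the last step is Lemma \ref{hurwitz}.
\end{proof}

In particular, $\cA(\omega)$ has box dimension at most $2n+1$. On $\cM$, equation \eqref{spde} is conjugate by bi-Lipschitz maps to the random ordinary differential equation for $Pv$ that is obtained by projecting \eqref{rpde} onto $E_n$.

\section{Non-existence for systems and in higher dimensions}

\subsection{Invariant graphs under a bracket condition}
Now $m$, $d$ and the smooth function $f$ are arbitrary. We regard the $g_k$ as vector fields $g_k(x,y)\cdot\partial_y$ on $\T^d\times\R^m$ and impose the following condition.
\begin{itemize}
\item[(B)] The Lie algebra $\mathfrak g$ generated by the $g_k$ is dense in $C^1(\T^d\times\R^m;\R^m)$, for $C^1$ convergence on compact sets.
\end{itemize}
Conditions of this kind are familiar from ensemble control, see Agrachev and Sarychev \cite{AS}. Condition (B) is unchanged when $g$ is multiplied by any $\sigma\neq0$.

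Finitely many noises suffice for (B). Consider the $2m+2d$ fields $\partial_{y_l}$, $e^{-|y|^2}\partial_{y_l}$, $\cos x_i\,\partial_{y_1}$ and $\sin x_i\,\partial_{y_1}$. Their brackets include $a(x)\,(\partial_{y_1}^j\partial_y^\beta e^{-|y|^2})\,\partial_{y_l}$ for every multi-index $\beta$ and every monomial $a$ of degree $j$ in the $\cos x_i$ and $\sin x_i$. The functions $\partial_y^\beta e^{-|y|^2}$ span a dense subspace of $C^\infty(\R^m)$, and $\partial_{y_1}^j$ maps $C^\infty(\R^m)$ onto itself. So (B) holds.

Let $\mathbb G$ be the set of finite compositions of time-one maps of fields $X(x,y)\cdot\partial_y$, where $X$ is $C^1$ with compact support. The next lemma says that the noise can imitate any such map without a change of its past.

\begin{lemma}\label{kick}
Assume (B) and let $\Omega'$ have full measure. Almost every $\omega$ has the following property. For every $\Psi\in\mathbb G$ and every compact $\cK\subset V$ there are rational $t_j\downarrow0$ and paths $\omega^j\in\Omega'$ such that
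\begin{itemize}
\item[(i)] $\omega^j-\omega$ vanishes on $(-\infty,0]$ and is constant on $[t_j,\infty)$;
\item[(ii)] $\varphi(t_j,\omega^j,u)\to\Psi(u)$ in $V$, uniformly for $u\in\cK$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathbb G_0$ be the countable group generated by the flows of the $g_k$ at rational times. Its closure for locally uniform $C^1$ convergence is stable under composition. By the Trotter and commutator formulas, it contains the flows of all fields in $\mathfrak g$. By (B) and the continuous dependence of flows on the field, it contains $\mathbb G$. By a diagonal argument it is therefore enough to treat $\Psi\in\mathbb G_0$.

Such a $\Psi$ is the map $\Phi_{0,1}$ driven by a smooth path $\zeta$ with finitely many non-zero components, where $\zeta(0)=0$ and $\dot\zeta$ has compact support in $(0,1)$. Put $t_j=1/j$ and $\omega^j=\omega+\zeta(j\,\cdot)$. The squared Cameron--Martin norm of a scalar path for two-sided fBm is $c\int|\widehat{\dot\zeta}(\xi)|^2|\xi|^{2H-1}d\xi$, which is finite for each component of $\zeta(j\,\cdot)$. So the translations $\omega\mapsto\omega^j$ preserve null sets. Hence, almost surely, $\omega^j\in\Omega'$ for all $j$ and all $\Psi\in\mathbb G_0$.

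Rescale $[0,t_j]$ to $[0,1]$. The lift of $\omega^j$ becomes the translation by $\zeta$ of a rough path that tends to zero, so it converges to the lift of $\zeta$. Thus the corresponding flows satisfy $\Phi^j_{0,t_j}\to\Psi$ in $C^1$ on compact sets. By \eqref{flow}, the nonlinearities in \eqref{local} are bounded on bounded sets, uniformly in $j$ and $t\le t_j$. So for large $j$ the solution of \eqref{local} starting at $u\in\cK$ exists on $[0,t_j]$, and $\|z(t_j)-e^{t_j\Delta}u\|_1\le C\sqrt{t_j}$. This proves (ii).
\end{proof}

Let $w\in V\setminus\{0\}$ and $W=\{w\ne0\}$. A {\em deformation} of $w$ is the end point of a continuous path $(w_s)_{s\in[0,1]}$ in $V$ with $w_0=w$, such that no $w_s$ has a zero in $W$ and all $w_s$ equal $w$ outside a fixed compact subset of $W$. We also put
\[
\cS=\{w\in V:\ q\cdot w\ge0\text{ on }\T^d\text{ for some }q\in E_n\text{ with }|q|_2=1\}.
\]
This set is closed, because the unit sphere of $E_n$ is compact.

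\begin{lemma}\label{sign}
Assume (B) and let $\cM$ be an invariant adapted graph over $E_n$. Then almost surely, for all $u\ne v$ in $\cM(\omega)$, every deformation of $u-v$ lies in $\cS$.
\end{lemma}
\begin{proof}
Let $\Omega'$ be a set of full measure on which invariance holds for all rational $t$, and take $\omega$ as in Lemma \ref{kick}. Let $w'$ be a deformation of $w=u-v$, given by a path $w_s$.

We first find $\Psi\in\mathbb G$ which is the identity near $v$ and satisfies $\Psi(u)=v+w'$. On the compact set where the path is not constant, $|w_s|\ge\delta$ for some $\delta>0$. Let $\beta\in C_c^\infty(\R^m\setminus\{0\})$ equal $1$ for $\delta/2\le|y|\le\max_s\|w_s\|_0$. If $\|w_{s'}-w_s\|_0\le\delta/2$, the time-one map of
\[
X(x,y)=\beta(y-v(x))\,\big(w_{s'}(x)-w_s(x)\big)
\]
sends $v+w_s$ to $v+w_{s'}$ and fixes all functions near $v$. A finite composition of such maps gives $\Psi$.

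We claim that $Pw'\ne0$. Suppose that $Pw'=0$. Let $\cK$ be the part of $\cM(\omega)$ over a closed ball around $Pv$, so small that $\Psi$ is the identity on $\cK$. Apply Lemma \ref{kick} on $\cK\cup\{u\}$, and write $S_j=\varphi(t_j,\omega^j,\cdot)$. Then $S_j\to\id$ uniformly on $\cK$, and $PS_ju\to Pv$. By Brouwer's theorem, for large $j$ there is $v_j\in\cK$ with $PS_jv_j=PS_ju$. Since $\cM$ is adapted, $\cM(\omega^j)=\cM(\omega)$. So $S_j$ maps $\cM(\omega)$ into a graph, and $S_jv_j=S_ju$. In the limit we get $v+w'\in\cK$. This is impossible, because $Pw'=0$ and $w'\ne0$.

If $\mu$ is smooth, positive and equal to $1$ outside a compact subset of $W$, then $\mu w'$ is again a deformation of $w$. By the claim, the convex set of all $P(\mu w')$ does not contain $0$. Hence there is a unit vector $q\in E_n$ with $\int\mu\,q\cdot w'\ge0$ for all such $\mu$. Take $\mu=1+t\phi$ with $0\le\phi\in C_c^\infty(W)$ and let $t\to\infty$. This gives $q\cdot w'\ge0$ on $W$, and $w'=0$ elsewhere.
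\end{proof}

For $m=d=1$ the conclusion of Lemma \ref{sign} holds whenever the differences lie in $\cC$. In all other cases it leads to a contradiction.

\begin{theorem}\label{none}
Let $(m,d)\ne(1,1)$, let $f$ be smooth, and assume (B). Then \eqref{spde} has no invariant adapted graph over $E_n$, for any $n\ge1$.
\end{theorem}
\begin{proof}
Suppose that $\cM$ is such a graph.

{\em The case $m\ge2$.} Take $u\ne v$ in $\cM(\omega)$ and put $w=u-v$. The elements of $E_n$ are analytic, so there is a finite set $Y\subset W$ on which no non-zero element of $E_n$ vanishes identically. Let $j\ge1$. Multiply $w$, in disjoint small balls, by rotations $\exp(\phi(x)J)$, where $J$ is skew-symmetric and $\phi$ is a bump function. In this way we obtain a deformation that points in each of the $2m$ signed coordinate directions somewhere within distance $1/j$ of each point of $Y$. Lemma \ref{sign} provides a unit vector $q_j\in E_n$ for it. Any limit point of the $q_j$ is a unit vector that vanishes on $Y$, which is a contradiction.

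{\em The case $m=1$, $d\ge2$.} By Lemma \ref{sign} and invariance, there is a set $\Omega'$ of full measure on which
\[
\varphi(t,\omega,u)-\varphi(t,\omega,v)\in\cS\qquad\text{for all rational $t>0$ and all }u,v\in\cM(\omega).
\]
Take $\omega$ as in Lemma \ref{kick} for this set. Since $n\ge1$, we can choose $u\neq v$ in $\cM(\omega)$ such that $w=u-v$ has mean zero. Then $w$ changes sign.

Since $d\ge2$, there are points $y_\pm$ with $\pm w(y_\pm)>0$ such that a shortest segment between them is not parallel to any non-zero integer vector. Let $B_\pm$ be open balls of equal radius around $y_\pm$, with closures in $\{\pm w>0\}$. Let $\phi=\phi_+-\phi_-$, where $\phi_\pm\ge0$ is smooth and positive exactly on $B_\pm$.

For $\delta\in(0,1)$ the function $\mu=\delta+\phi/w$ is positive and $C^1$. The time-one map of the field $\log\mu(x)\,(y-v(x))$, cut off for large $y$, fixes $v$ and sends $u$ to $v+\phi+\delta w$. Apply Lemma \ref{kick} to this map. After time $t_j$ the paths $\omega^j$ and $\omega$ have the same increments, and $\cS$ is closed. Letting $j\to\infty$ and then $\delta\to0$, we conclude by continuous dependence that
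\[
\varphi(t,\omega,v+\phi)-\varphi(t,\omega,v)\in\cS\qquad\text{for all small rational }t>0 .
\]

Let $z$ be the difference of the two corresponding solutions of \eqref{local}. The flow is increasing in $y$, so $z(t)\in\cS$ as well. Moreover, $z_t=\Delta z+b\cdot\nabla z+az$ with bounded coefficients, and $z(0)=\phi$. By the Feynman--Kac and Girsanov formulas,
\[
z=z_+-z_-,\qquad z_\pm(t,x)=\mathbf E\big[\phi_\pm(x+\sqrt2\,\mathsf B_t)\,\mathcal E_t\big].
\]
Here $\mathsf B$ is an auxiliary Brownian motion, and every real power of $\mathcal E_t>0$ has bounded expectation as $t\to0$. For $\vartheta>1$, H\"older's inequality gives
\[
C^{-1}\big(e^{t\Delta}\phi_\pm^{1/\vartheta}\big)^{\vartheta}\le z_\pm(t)\le C\big(e^{t\Delta}\phi_\pm^{\vartheta}\big)^{1/\vartheta}.
\]
Letting $t\to0$ and then $\vartheta\to1$, we find $t\log z_\pm(t,x)\to-\frac14\dist(x,B_\pm)^2$. So $\pm z(t,x)>0$ for small $t$ whenever $x$ is strictly closer to $y_\pm$ than to $y_\mp$.

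Take unit vectors $q_t\in E_n$ with $q_tz(t)\ge0$, and let $q$ be a limit point as $t\to0$. Then $q\ge0$ at the points closer to $y_+$, and $q\le0$ at those closer to $y_-$. Near the midpoint of the segment, $q$ therefore vanishes on the bisecting hyperplane. By analyticity it vanishes on the whole hyperplane. The normal of this hyperplane is not parallel to an integer vector, so the hyperplane is dense in $\T^d$. Hence $q=0$, which is a contradiction.
\end{proof}

Theorems \ref{main} and \ref{none} together give the following classification.

\begin{corollary}
Assume (B), and if $m=d=1$ assume also \eqref{F1} and \eqref{F2}. Then \eqref{spde} has an inertial manifold over some $E_n$, $n\ge1$, if and only if $m=d=1$.
\end{corollary}

This applies to $f=u-|u|^2u$ with any non-zero noise intensity. Without noise, that equation has inertial manifolds for $d\le2$ and all $m$, by the gap condition \cite{FST,Ze}. It also has them for $d=3$ and $m=1$, by Mallet-Paret and Sell \cite{MS}.

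\subsection{A random attractor that lies in no manifold}
Theorem \ref{none} concerns invariant adapted graphs. We finish with an example in which the obstruction lies in the attractor itself. Let $d=1$ and $u=(z,y)$, with $z\in\mathbb C$ and $y=(y_1,y_2)\in\R\times\mathbb C$. For a scalar fBm $\omega$ consider
\begin{equation}\label{ex}
\begin{aligned}
dz&=(z_{xx}+z-|z|^2z)\,dt,\\
dy&=(y_{xx}+y-|y|^2y)\,dt+\sigma\chi(|y|^2)\,\big(-\operatorname{Re}(\bar\Gamma y_2),\ \Gamma y_1\big)\circ d\omega,
\end{aligned}
\end{equation}
where $\chi$ is as in \eqref{trunc} and
\[
\Gamma(x,z)=\beta(|z|)\sum_{j\ge1}\eps_j\,\beta_j(\arg z)\,e^{ijx}.
\]
Here $0\ne\beta\in C_c^\infty(0,1)$ is real, and the real functions $\beta_j\in C^\infty(\T)$ have disjoint supports and satisfy $\beta_j(1/j)=1$. The $\eps_j>0$ are so small that the series converges with all derivatives. For $\sigma=0$, \eqref{ex} is a gradient system on the circle and has inertial manifolds by the gap condition.

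\begin{theorem}\label{example}
For every $\sigma\ne0$ and $H\in(1/4,1)$, the system \eqref{ex} has a random attractor $\cA$. Almost surely, for every $j\ge1$, the set $\cA(\omega)$ contains two points whose orbits differ for $t\ge0$ by $(0,0,b_j(t)e^{ijx})$, where
\[
0<b_j(t)\le e^{-(j^2-1)t}\,b_j(0).
\]
Consequently, almost surely:
\begin{itemize}
\item[(i)] no projection $P_n$ is injective on $\cA(\omega)$;
\item[(ii)] $\cA(\omega)$ is contained in no finite-dimensional embedded $C^1$ submanifold of $V$;
\item[(iii)] the restriction of $\varphi(1,\omega)$ to $\cA(\omega)$ has no Lipschitz inverse.
\end{itemize}
\end{theorem}
\begin{proof}
The flow of the noise preserves both $I=|z|^2$ and $I=|y|^2$. By \eqref{sol}, each of them satisfies $I_t\le I_{xx}+2I(1-I)$. So solutions are uniformly bounded, and by time $1$ they enter the forward invariant set $\{|z|^2\le2,\ |y|^2\le2\}$. As in Theorem \ref{scalar}, Lemma \ref{grad} gives global existence and an attractor. The attractor contains every complete orbit that stays in this set.

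Fix $j$. Let $\varrho$ be a solution of $\dot\varrho=\varrho-\varrho^3$ that increases from $0$ to $1$. After a translation of time, $a(t)=\sigma\eps_j\beta(\varrho(t))$ is supported in an interval $[0,T]$. For $\tau\in\R$, let $\vartheta=0$ and $b=1$ for $t\le\tau$, and afterwards let
\[
d\vartheta=-j^2\sin\vartheta\cos\vartheta\,dt+a(t-\tau)\,d\omega,\qquad \dot b=(1-j^2\sin^2\vartheta)\,b-b^3 .
\]
Then $0<b\le1$, and
\[
z=\varrho(t-\tau)e^{i/j},\qquad y=b\,(\cos\vartheta,\ \sin\vartheta\,e^{ijx})
\]
is a complete orbit of \eqref{ex}. For smooth $\omega$ this is a direct computation, and the general case follows by mollification. The pair $(z,0)$ is a complete orbit too. Both lie in the attractor.

We have $\vartheta(\tau+T)=J(\theta_\tau\omega)$, where $J$ is a continuous function of $\omega\in C([0,T])$ with $|J(\omega)-\int_0^Ta\,d\omega|\le j^2T$. The integral is a non-degenerate Gaussian variable. So both $J>\pi/2$ and $J<\pi/2$ have positive probability. By ergodicity and the intermediate value theorem, there is almost surely a $\tau<-T$ with $J(\theta_\tau\omega)=\pi/2$. For this $\tau$ we have $\vartheta=\pi/2$ and $\dot b\le(1-j^2)b$ for all $t\ge0$. This proves the first assertion, and (i) and (iii) follow at once.

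The normalized differences of points of a compact subset of a finite-dimensional $C^1$ submanifold form a relatively compact set. The functions $e^{ijx}/\|e^{ijx}\|_1$ have no convergent subsequence in $C^1$. This proves (ii).
\end{proof}

By (iii), the dynamics on this attractor is not bi-Lipschitz conjugate to the restriction of any finite-dimensional flow of diffeomorphisms.

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{grad}]
Let $\delta\in(0,1]$, to be fixed below, and put $s=t-\min\{\tau,\ K^{-1}(\delta/K)^p\}$. By Lemma \ref{density}, $|||\bo|||_{s,t}\le\delta/K$. Let $z$ be the solution of \eqref{local} on $[s,t]$ that corresponds to $u$. By \eqref{flow}, \eqref{F1} and Young's inequality,
\[
|z|\le cK,\qquad |z_t-\Delta z|\le c\,\frac\delta K|\nabla z|^2+M,\qquad M=c\,\delta^{-1}K^{2\nu+1},
\]
with $c$ independent of $\delta$.

Let $\mu$ be the maximum of $\sqrt{t'-s}\,\|\nabla z(t')\|_0$ over $t'\in[s,t]$, attained at $t_*$. For $0<\vartheta\le\frac12$ apply the variation of constants formula on $[t_*-\vartheta^2(t_*-s),t_*]$. The estimate $\|\nabla e^{t\Delta}\phi\|_0\le ct^{-1/2}\|\phi\|_0$ gives
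\[
\mu\le\frac{c_1K}\vartheta+c_1\vartheta\Big(\frac\delta K\mu^2+M\Big),
\]
with $c_1\ge1$ independent of $\delta$. Fix $\delta=1/(16c_1^2)$. If $\mu\ge8c_1K$, the choice $\vartheta=4c_1K/\mu$ gives $\mu\le\mu/2+c_1M/2$. In every case, therefore, $\mu\le8c_1K+c_1M$.

Finally, $\|u(t)\|_1\le c\,(K+\mu/\sqrt{t-s})$ and $t-s\ge\delta^p\tau K^{-p-1}$. The lemma follows.
\end{proof}

\end{document}
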